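\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{{\mathrm{H}}}
\newcommand{\T}{{\mathrm{T}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pol}{\mathcal{P}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\fnorm}[1]{\|#1\|_{\mathrm F}}
\DeclareMathOperator{\sk}{sk}

\title{A Short Proof of the Exact Minimax Optimality of Spectral Methods in
Phase and Orthogonal Group Synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A.~Y.~Zhang showed that the normalized leading eigenvector attains the minimax
risk, including its constant, in phase synchronization with Gaussian noise and
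missing data, and that the same is true for the orthogonal group. We give one
short proof of both theorems. An elementary inequality for vertex deletion
replaces entrywise eigenvector perturbation theory, a single identity gives the
first-order approximation of the eigenspace, and a fourth moment controls the
normalization step. The argument also yields smaller lower-order terms and a
smaller failure probability, and it extends to the connectivity threshold of the
observation graph.
\end{abstract}

\section{Introduction}\label{sec:intro}

In phase synchronization, unit complex numbers $z_1^*,\ldots,z_n^*$ are to be
recovered from noisy measurements of some of their ratios. The data are
\begin{align*}
X_{jk}=A_{jk}\big(z_j^*\overline{z_k^*}+\sigma W_{jk}\big),\qquad 1\le j<k\le n,
\end{align*}
where the variables $A_{jk}\sim\mathrm{Bernoulli}(p)$ and
$W_{jk}\sim\mathcal{CN}(0,1)$ are all independent. The real and imaginary parts
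of $W_{jk}$ have variance $1/2$. We complete $A$, $W$ and $X$ to Hermitian
matrices with zero diagonal. Both $p$ and $\sigma\ge0$ may depend on $n$.

The spectral method \cite{singer} takes a leading unit eigenvector $u$ of $X$
and returns $\widehat z_j=u_j/|u_j|$, with $\widehat z_j=1$ if $u_j=0$. Its loss
is
\begin{align*}
\ell(\widehat z,z^*)=\min_{|b|=1}\frac1n\sum_{j=1}^n|\widehat z_j-z_j^*b|^2 .
\end{align*}
When $np/\sigma^2\to\infty$, no estimator has worst-case expected loss below
$(1-o(1))\sigma^2/(2np)$ \cite{gz1}. Zhang \cite{zhang} proved the matching
upper bound for the spectral method.

\begin{theorem}[\cite{zhang}]\label{thm:asym}
If $np/\sigma^2\to\infty$ and $np/\log n\to\infty$, then with probability
tending to one,
\begin{align*}
\ell(\widehat z,z^*)\le(1+o(1))\frac{\sigma^2}{2np}.
\end{align*}
In particular, the recovery is exact when $\sigma=0$.
\end{theorem}

The purpose of this paper is to give a simpler proof. We prove a non-asymptotic
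statement, Theorem~\ref{thm:phase}, which implies both Theorem~\ref{thm:asym}
and its non-asymptotic version in \cite{zhang}.

Since $\sigma$ may be arbitrarily small, every error term has to carry a factor
of $\sigma$. Zhang's idea for achieving this is to expand $u$ around
$(z_j^*v_j)_{j\le n}$, where $v$ is the nonnegative leading unit eigenvector of
$A$. We keep this idea and the three steps it leads to: control the entries of
$v$, approximate $u$ to first order, and normalize. Each step receives a
different and much shorter argument.

The main change is in the first step, for which \cite{zhang} invokes the
$\ell_\infty$ perturbation theorem of Abbe, Fan, Wang and Zhong \cite{afwz}.
Normalization divides the noise by $v_j$, so only a \emph{lower} bound on $v_j$
is needed. Two Rayleigh quotients bound $v_j$ from below in terms of a sum of
independent nonnegative variables (Lemma~\ref{lem:delete}). The lower tail of
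such a sum is governed by second moments alone, so no $\ell_\infty$ norm ever
has to be estimated. In the second step, we use the fact that $X/(np)$ is close
to a projection. The eigenvector equation then gives the approximation directly
(Lemma~\ref{lem:expand}). In the third step, we use an expansion of the
normalization map that holds for all arguments, small or large
(Lemma~\ref{lem:round}). There are therefore no exceptional coordinates to
count and no thresholds to tune.

\medskip
\emph{Orthogonal Group Synchronization.} Here the unknowns $Z_j^*$ belong to the
group $\mathcal O(d)$ of real orthogonal matrices, and $X$ is the symmetric
$nd\times nd$ matrix with zero diagonal blocks and
\begin{align*}
X_{jk}=A_{jk}\big(Z_j^*Z_k^{*\T}+\sigma W_{jk}\big),\qquad 1\le j<k\le n.
\end{align*}
The $d\times d$ matrices $W_{jk}$ have independent $\mathcal N(0,1)$ entries and
are independent of each other and of $A$. Let the columns of
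$U\in\mathbb R^{nd\times d}$ be orthonormal eigenvectors for the $d$ largest
eigenvalues of $X$, and let $U_1,\ldots,U_n$ be its $d\times d$ blocks. The
estimator $\widehat Z_j$ is the orthogonal polar factor of $U_j$, or $I_d$ if
$U_j$ is singular. Its loss is
\begin{align*}
\ell(\widehat Z,Z^*)=\min_{O\in\mathcal O(d)}\frac1n\sum_{j=1}^n
\fnorm{\widehat Z_j-Z_j^*O}^2 .
\end{align*}

\begin{theorem}[\cite{zhang}]\label{thm:asymod}
If $np/\sigma^2\to\infty$, $np/\log n\to\infty$ and $2\le d=O(1)$, then with
probability tending to one,
\begin{align*}
\ell(\widehat Z,Z^*)\le(1+o(1))\frac{d(d-1)\sigma^2}{2np}.
\end{align*}
\end{theorem}

This matches the lower bound of \cite{gz2}. The non-asymptotic version is
Theorem~\ref{thm:od}. Nothing in our argument uses commutativity, so the two
models share one proof.

\medskip
\emph{Related Literature.} Apart from \cite{zhang}, we know of no proof of
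Theorems~\ref{thm:asym} and~\ref{thm:asymod} in their full range. Entrywise
bounds for spectral estimators were obtained by leave-one-out arguments in
\cite{zb,afwz,ling}, and our use of the independence between a row and the rest
of the matrix comes from this line of work. Zhong and Ling \cite{zl} derive a
blockwise expansion that gives the optimal constant for $\mathcal O(d)$. It
requires $p=1$ and, for bounded $d$, $\sigma^2=O(n/\log n)$. Chen and Kunisky
\cite{ck} find asymptotic formulas for rounded spectral estimators in spiked
matrix models.

The entries of the leading eigenvector of a random graph were studied by Mitra
\cite{mitra}. Deterministic lower bounds through vertex deletion appear in
\cite{nikiforov,lwv,goldberg}. In particular, the first of the two inequalities
in the proof of Lemma~\ref{lem:delete} is Nikiforov's
\cite[Lemma~11]{nikiforov}. The lower-tail bound for nonnegative summands is
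well known \cite{maurer}. Projecting the eigenvector equation, as in
Lemma~\ref{lem:expand}, is a classical device \cite[Chapter~V]{ss}, and the
derivative of the polar factor in Lemma~\ref{lem:round} is also standard. We
prove all of these in the form needed. Beyond basic linear algebra, we quote only
Gaussian concentration and two standard bounds on the norm of a random matrix
\cite{lr,bvh}. They are stated in Section~\ref{sec:aux}.

\medskip
\emph{Organization.} Section~\ref{sec:phase} presents the three steps and the
bound for phases. Section~\ref{sec:od} gives the bound for $\mathcal O(d)$.
Section~\ref{sec:disc} compares the two proofs and weakens the condition on $p$.
All proofs are in Section~\ref{sec:proofs}.

\medskip
\emph{Notation.} We write $\one$ for the all-ones vector, $J=\one\one^\T$, and
$B^\HH$ for the conjugate transpose of $B$. The Euclidean and operator norms are
$\norm{\cdot}$, and the Frobenius norm is $\fnorm{\cdot}$. For a square matrix
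$B$, let $\sk B=(B-B^\HH)/2$. If $B$ is invertible, let
$\pol(B)=B(B^\HH B)^{-1/2}$. If $B$ is singular, $\pol(B)$ stands for an
arbitrary unitary matrix, and our bounds hold for every choice. For a family
$B=(B_j)_{j\le n}$ of $d\times d$ blocks, $\sk$ acts blockwise and
\begin{align*}
\norm{B}_{(q)}=\Big(\frac1n\sum_{j=1}^n\fnorm{B_j}^q\Big)^{1/q}.
\end{align*}
Throughout, $n\ge2$. The letters $c,C$ denote positive constants that depend
only on $d$ and may change from line to line. We abbreviate
\begin{align*}
\eps=\frac{\sigma}{\sqrt{np}},\qquad \delta=\frac1{\sqrt{np}},\qquad
\tau=\sqrt{\frac{\log n}{np}}.
\end{align*}

\section{Phase Synchronization}\label{sec:phase}

We regard a phase as a $1\times1$ unitary matrix, so that $d=1$,
$Z_j^*=z_j^*$, $U=u$, $\pol(x)=x/|x|$ and $\sk x=i\operatorname{Im}x$. The
lemmas and propositions below are written in block notation and hold in both
models. In the real model, ``unitary'' means real orthogonal.

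Conjugating $X$ by the block diagonal matrix with blocks $Z_j^*$ replaces $U_j$
by $Z_j^{*\HH}U_j$ and $W_{jk}$ by $Z_j^{*\HH}W_{jk}Z_k^*$. This preserves the
law of the noise. Moreover, $\pol$ commutes with left and right multiplication
by unitary matrices. Hence we may assume that $Z_j^*=I_d$ for all $j$, and then
\begin{align}\label{eq:M}
\frac{X}{np}=\frac{A\otimes I_d}{np}+E,\qquad
E_{jk}=\frac{\sigma}{np}A_{jk}W_{jk}.
\end{align}

\subsection{No-additive-noise Case}

Let $v$ be a leading unit eigenvector of $A$ with nonnegative entries, and put
$t_j=\sqrt n\,v_j$. When $\sigma=0$, the columns of $v\otimes I_d$ are leading
eigenvectors of $X$, and exact recovery comes down to the positivity of the
$t_j$. With noise, we need to know that no $t_j$ is much smaller than $1$. This
follows from a deterministic inequality, which is an equality for the complete
graph.

\begin{lemma}\label{lem:delete}
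Let $A$ be real symmetric with zero diagonal, with largest eigenvalue
$\lambda>0$ and a corresponding unit eigenvector $v$. Fix $j$. Let $B$ be
obtained from $A$ by deleting row and column $j$, let $a\in\mathbb R^{n-1}$ be
column $j$ without its diagonal entry, and let $w$ be a leading unit eigenvector
of $B$. Then
\begin{align*}
\lambda^2v_j^2\ge(1-v_j^2)\,(a^\T w)^2 .
\end{align*}
\end{lemma}

In a random graph, $a$ is independent of $B$, and $w$ can be taken nonnegative.
A Chernoff bound for $a^\T w$ gives the following.

\begin{proposition}\label{prop:perron}
There is a constant $C_1$ such that if $np\ge C_1\log n$, then
$\min_jt_j\ge1-C\tau\ge1/2$ with probability at least $1-2n^{-10}$.
\end{proposition}

\subsection{First-order Approximation}

The next lemma concerns any Hermitian matrix close to a projection.

\begin{lemma}\label{lem:expand}
Let $M$ be Hermitian, let $V$ have $d$ orthonormal columns, and put
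$P=I-VV^\HH$. Suppose that $\eta:=\norm{M-VV^\HH}\le1/20$. Let the columns of
$U$ be an orthonormal basis of the leading $d$-dimensional eigenspace of $M$,
chosen so that $V^\HH U$ is positive semidefinite. Then
\begin{align*}
\norm{U-V}\le6\norm{PMV}\le6\eta,\qquad
\norm{U-V-PMV}\le30\,\eta\,\norm{PMV}.
\end{align*}
\end{lemma}

Such a basis always exists: if $V^\HH U=Q_1\Sigma Q_2^\HH$ is a singular value
decomposition, multiply $U$ on the right by $Q_2Q_1^\HH$. We apply the lemma to
\eqref{eq:M} with $V=v\otimes I_d$. Then $PMV=PEV$, which supplies the factor of
$\sigma$. The first-order term is given by the centered row sums of the noise,
\begin{align*}
G_j=S_j-\frac1n\sum_{k=1}^nS_k,\qquad\text{where }S_j=\sum_{k=1}^nE_{jk}.
\end{align*}

\begin{proposition}\label{prop:expand}
If $np\ge\log n$ and $\eps+\delta\le c$, the following holds with probability at
least $1-3n^{-10}$. We have $\norm{v-\one/\sqrt n}\le C\delta$, and for some
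unitary $O$,
\begin{align*}
\sqrt n\,U_jO=t_jI_d+G_j+R_j\quad(1\le j\le n),\qquad
\norm{R}_{(2)}\le C\eps(\eps+\delta).
\end{align*}
\end{proposition}

\subsection{Sharp \texorpdfstring{$\ell_2$}{l2} Analysis}

The map $\pol$ is smooth near the identity and bounded everywhere. The error of
its linearization therefore obeys both a quadratic and a linear bound. We use the
first for the Gaussian term and the second for the remainder.

\begin{lemma}\label{lem:round}
For all $d\times d$ matrices $G$ and $R$,
\begin{align*}
\fnorm{\pol(I_d+G+R)-I_d-\sk G}\le C\big(\fnorm{G}^2+\fnorm{R}\big).
\end{align*}
\end{lemma}

Thus the square root of the loss is at most about $\norm{\sk G}_{(2)}$, with an
error of order $\norm{G}_{(4)}^2+\norm{R}_{(2)}$. For phases,
$\norm{\sk G}_{(2)}^2$ is about $\eps^2/2$, and we obtain the main result.

\begin{theorem}\label{thm:phase}
There are absolute constants $C_1,C_2,C_3$ such that, whenever
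$np\ge C_1\log n$ and $np\ge C_2\sigma^2$, with probability at least $1-n^{-9}$,
\begin{align*}
\ell(\widehat z,z^*)\le
\bigg(1+C_3\Big(\sqrt{\frac{\sigma^2}{np}}+\sqrt{\frac{\log n}{np}}\Big)\bigg)
\frac{\sigma^2}{2np}.
\end{align*}
\end{theorem}

This implies Theorem~3 of \cite{zhang}. Under the same hypotheses, that theorem
has a relative error of order $(\sigma^2/np)^{1/4}+\tau+1/\log(np)$, and its
failure probability has the additional term
$\exp(-\frac1{32}(np/\sigma^2)^{1/4})$.

\section{Orthogonal Group Synchronization}\label{sec:od}

The choice of model affects the leading term only through the number
\begin{align*}
\kappa=\E\fnorm{\sk W_{12}}^2 .
\end{align*}
For phases, $\kappa=\E(\operatorname{Im}W_{12})^2=1/2$. For $\mathcal O(d)$, the
matrix $\sk W_{12}$ has zero diagonal and $d(d-1)$ other entries of variance
$1/2$, so $\kappa=d(d-1)/2$.

\begin{theorem}\label{thm:od}
Let $2\le d\le C_0$. There are constants $C_1,C_2,C_3$, depending only on $C_0$,
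such that, whenever $np\ge C_1\log n$ and $np\ge C_2\sigma^2$, with probability
at least $1-n^{-9}$,
\begin{align*}
\ell(\widehat Z,Z^*)\le
\bigg(1+C_3\Big(\sqrt{\frac{\sigma^2}{np}}+\sqrt{\frac{\log n}{np}}\Big)\bigg)
\frac{d(d-1)\sigma^2}{2np}.
\end{align*}
\end{theorem}

This implies Theorem~\ref{thm:asymod}, and it improves Theorem~4 of \cite{zhang}
in the same ways as for phases.

\section{Discussions}\label{sec:disc}

\subsection{Comparison with the Original Proof}

Both proofs expand around the leading eigenvector of $A$, and both use the
operator norm bounds of Lemma~\ref{lem:norm}. The following ingredients of
\cite{zhang} are no longer needed.
\begin{enumerate}
\item The $\ell_\infty$ perturbation theorem of \cite{afwz}, the verification of
its four hypotheses, and its companion inequality for weighted Bernoulli sums.
Lemma~\ref{lem:delete} and a Chernoff bound take their place.
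\item The two perturbation lemmas \cite[Lemmas~2 and~4]{zhang} and the
Davis--Kahan theorem. They are replaced by the identity \eqref{eq:identity}.
\item The division into good and bad coordinates with three tuning parameters,
and the counting bounds, sums of squares and normalization inequalities imported
from \cite{gz1,gz2}. We use Lemma~\ref{lem:round} and the concentration of two
seminorms of a Gaussian vector.
\item The separate proof for $\mathcal O(d)$.
\end{enumerate}
Part of the saving comes from proving narrower intermediate statements.
Proposition~\ref{prop:perron} is one-sided, and Lemma~\ref{lem:expand} treats
only matrices near a projection, whereas the lemmas of \cite{zhang} allow more
general spectra.

\subsection{Condition on \texorpdfstring{$p$}{p}}

Section~4.2 of \cite{zhang} leaves open how the spectral method behaves when
$np/\log n$ is a small constant. Our argument shows that the optimal constant
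persists down to the connectivity threshold. The reason is that it suffices for
the $t_j$ to be bounded away from zero and close to $1$ on average.

\begin{theorem}\label{thm:threshold}
Fix $\gamma>0$ and $d$. If $np\ge(1+\gamma)\log n$ and $np/\sigma^2\to\infty$,
then in either model the loss of the spectral estimator is at most
$(1+o(1))\kappa\sigma^2/(np)$ with probability tending to one.
\end{theorem}

This extension is not used in the proofs of the other theorems.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Lemma \ref{lem:delete}, Lemma \ref{lem:expand}, and
Lemma \ref{lem:round}}

\begin{proof}[Proof of Lemma \ref{lem:delete}]
Let $\mu=w^\T Bw$ be the largest eigenvalue of $B$, and let $x$ be $v$ without
its $j$th entry. Since $a^\T x=\lambda v_j$, we have
$\lambda=v^\T Av=x^\T Bx+2\lambda v_j^2\le\mu(1-v_j^2)+2\lambda v_j^2$. That is,
\begin{align*}
(\lambda-\mu)(1-v_j^2)\le\lambda v_j^2 .
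\end{align*}
Next put $s=a^\T w$, and let $y$ be $w$ with the entry $s/\lambda$ inserted in
position $j$. The inequality $y^\T Ay\le\lambda\norm{y}^2$ reads
$\mu+2s^2/\lambda\le\lambda+s^2/\lambda$. That is,
\begin{align*}
s^2\le\lambda(\lambda-\mu).
\end{align*}
The two displays give the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:expand}]
Put $H=U-V$. As $V^\HH U$ is positive semidefinite, $H^\HH H=2I_d-2V^\HH U$
gives both $\norm{H}\le\sqrt2$ and $V^\HH H=-\frac12H^\HH H$. We have
$MU=U\Lambda$, where $\Lambda$ is Hermitian and $\norm{\Lambda-I_d}\le\eta$ by
Weyl's inequality. Applying $P$ to this equation gives $PH\Lambda=PMV+PMH$.
Since $H=PH+VV^\HH H$, it follows that
\begin{align}\label{eq:identity}
H-PMV=PH(I_d-\Lambda)+PMH-\tfrac12VH^\HH H .
\end{align}
Now $\norm{PM}=\norm{P(M-VV^\HH)}\le\eta$, so
\begin{align*}
\norm{H-PMV}\le\big(2\eta+\tfrac12\norm{H}\big)\norm{H}.
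\end{align*}
The factor in parentheses is at most $1/10+1/\sqrt2<5/6$. Hence
$\norm{H}\le6\norm{PMV}\le6\eta$. The same factor is therefore at most $5\eta$,
which proves the second bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:round}]
Put $H=G+R$, $h=\fnorm{H}$ and $f=\fnorm{\pol(I_d+H)-I_d-\sk H}$. If $h\le1/4$,
then $I_d+H$ is invertible, and the binomial series gives
\begin{align*}
\pol(I_d+H)=(I_d+H)(I_d+H+H^\HH+H^\HH H)^{-1/2}=I_d+\sk H+O(h^2).
\end{align*}
If $h>1/4$, then $f\le2\sqrt d+h\le Ch$, because $\pol(I_d+H)$ is unitary. In
both cases $f\le C\min\{h^2,h\}$. Since $h\le2\max\{\fnorm{G},\fnorm{R}\}$, this
minimum is at most $4\fnorm{G}^2+2\fnorm{R}$. Finally,
$\fnorm{\sk H-\sk G}\le\fnorm{R}$.
\end{proof}

\subsection{Proofs of Proposition \ref{prop:perron} and
Proposition \ref{prop:expand}}

We need the usual operator norm bounds, which are derived in
Section~\ref{sec:aux}.

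\begin{lemma}\label{lem:norm}
Suppose that $np\ge\log n$. For a suitable constant $C$, the event
$\Omega=\{\norm{A-pJ}\le C\sqrt{np}\}$ has probability at least $1-n^{-10}$.
With probability at least $1-3n^{-10}$, both $\Omega$ and $\norm{E}\le C\eps$
hold.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:perron}]
Fix $j$ and use the notation of Lemma~\ref{lem:delete}. Choose $w$ with
nonnegative entries, as a function of $B$ alone. On $\Omega$ we have
$|\lambda-np|\le C\sqrt{np}$ and $\norm{B-pJ}\le C\sqrt{np}$. In particular,
$\lambda>0$ for small $\delta$, and
\begin{align*}
p(n-1)-C\sqrt{np}\le w^\T Bw\le p(\one^\T w)^2+C\sqrt{np}.
\end{align*}
If $t_j<1$, then $1-v_j^2\ge1-1/n$, and Lemma~\ref{lem:delete} gives
$t_j\ge\sqrt{n-1}\,a^\T w/\lambda$. Thus, on $\Omega$,
\begin{align}\label{eq:t}
\one^\T w\ge(1-C\delta)\sqrt n,\qquad
t_j\ge\min\Big\{1,\ (1-C\delta)\frac{a^\T w}{p\sqrt n}\Big\}.
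\end{align}

Conditionally on $B$, the entries of $a$ are independent
$\mathrm{Bernoulli}(p)$ variables. Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$ and
$\norm{w}=1$, for every $\theta>0$ we have
\begin{align*}
\E\big[e^{-\theta a^\T w}\,\big|\,B\big]
\le\prod_k\big(1-p\theta w_k+\tfrac12p\theta^2w_k^2\big)
\le\exp\big(-\theta p\,\one^\T w+\tfrac12p\theta^2\big).
\end{align*}
Markov's inequality with $\theta=r/p$ gives
$\p(a^\T w\le p\,\one^\T w-r)\le e^{-r^2/(2p)}$. Take
$r=\sqrt{22p\log n}=\sqrt{22}\,\tau p\sqrt n$, so that this probability is at
most $n^{-11}$. By a union bound, with probability at least $1-2n^{-10}$,
$\Omega$ holds and $a^\T w\ge(1-C\tau)p\sqrt n$ for every $j$. The claim follows
from \eqref{eq:t} when $C_1$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:expand}]
Suppose that $\Omega$ holds and $\norm{E}\le C\eps$. As $\one^\T v\ge0$,
Lemma~\ref{lem:expand} applied to $A/(np)$ and $\one/\sqrt n$ gives
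$\norm{v-\one/\sqrt n}\le C\delta$. Put
\begin{align*}
V=v\otimes I_d,\qquad V_0=\frac{\one}{\sqrt n}\otimes I_d,\qquad
P=I-VV^\HH,\qquad P_0=I-V_0V_0^\HH .
\end{align*}
Then $\norm{V-V_0}$ and $\norm{P-P_0}$ are at most $C\delta$. By \eqref{eq:M},
the matrix $M=X/(np)$ satisfies $\norm{M-VV^\HH}\le C(\eps+\delta)\le1/20$.
Since $v$ is an eigenvector of $A$, we have $PMV=PEV$. This matrix has norm at
most $C\eps$ and lies within $C\eps\delta$ of $P_0EV_0$. So
Lemma~\ref{lem:expand} gives a unitary $O$ with
\begin{align*}
\norm{UO-V-P_0EV_0}\le C\eps(\eps+\delta).
\end{align*}
The matrix on the left has $d$ columns, so its Frobenius norm obeys a bound of
the same form. The $j$th blocks of $\sqrt n\,V$ and $\sqrt n\,P_0EV_0$ are
$t_jI_d$ and $G_j$, so that Frobenius norm equals $\norm{R}_{(2)}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:phase} and Theorem \ref{thm:od}}

The last ingredient bounds the Gaussian term. It is also proved in
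Section~\ref{sec:aux}.

\begin{lemma}\label{lem:gauss}
If $np\ge\log n$, then with probability at least $1-3n^{-10}$,
\begin{align*}
\norm{\sk G}_{(2)}\le\Big(1+C\delta+C\sqrt{\frac{\log n}{n}}\Big)\sqrt\kappa\,\eps,
\qquad \norm{G}_{(4)}\le C\eps .
\end{align*}
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:phase} and \ref{thm:od}]
Take $C_1$ and $C_2$ large, which also forces $n\ge8$. The conclusions of
Propositions~\ref{prop:perron} and~\ref{prop:expand} and of
Lemma~\ref{lem:gauss} hold together with probability at least
$1-8n^{-10}\ge1-n^{-9}$. Write $\ell$ for the loss, and let
$t_*=\min_jt_j\in(0,1]$. Since $\pol$ is invariant under positive scaling,
\begin{align*}
\widehat Z_jO=\pol\big(I_d+G_j/t_j+R_j/t_j\big).
\end{align*}
Lemma~\ref{lem:round} and the triangle inequality give
\begin{align}\label{eq:final}
\sqrt\ell\le\norm{(\widehat Z_jO-I_d)_j}_{(2)}
\le\norm{(t_j^{-1}\sk G_j)_j}_{(2)}
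+Ct_*^{-2}\big(\norm{G}_{(4)}^2+\norm{R}_{(2)}\big).
\end{align}
We have $t_*^{-1}\le1+C\tau$, and both $\delta$ and $\sqrt{(\log n)/n}$ are at
most $\tau$. So the first term on the right is at most
$(1+C\tau)\sqrt\kappa\,\eps$, and the second is at most $C\eps(\eps+\tau)$. As
$\kappa\ge1/2$, squaring gives $\ell\le(1+C(\eps+\tau))\kappa\eps^2$. This is
the assertion of both theorems.
\end{proof}

\subsection{Proofs of Auxiliary Lemmas}\label{sec:aux}

We use the following special cases of three published results.
\begin{enumerate}
\item[(a)] \cite[Theorem~5.2]{lr}. If $np\ge\log n$, then
$\norm{A-\E A}\le C\sqrt{np}$ with probability at least $1-n^{-10}$.
\item[(b)] \cite[Theorem~3.1]{bvh}. Let $Y$ be a real $m\times m$ matrix with
independent centered Gaussian entries of variance at most $1$. If the variances
in each row and each column sum to at most $s$, then
$\E\norm{Y}\le C(\sqrt s+\sqrt{\log m})$.
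\item[(c)] \cite[Theorem~5.6]{blm}. An $L$-Lipschitz function of a standard real
Gaussian vector exceeds its mean by more than $L\sqrt{20\log n}$ with
probability at most $n^{-10}$.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:norm}]
The first claim follows from (a), since $\E A=pJ-pI_n$. Let
$D_j=\sum_kA_{jk}$ be the degree of $j$, which is also the squared norm of
column $j$ of $A$. On $\Omega$,
\begin{align}\label{eq:deg}
D_j\le(p\sqrt n+C\sqrt{np})^2\le Cnp,\qquad
\frac1n\sum_jD_j=\frac{\one^\T A\one}{n}\le(1+C\delta)np .
\end{align}
Condition on any $A$ for which $\Omega$ holds. Write
$E=\frac{\sigma}{np}(Y+Y^\HH)$, where $Y$ has blocks $A_{jk}W_{jk}$ for $j<k$
and zero blocks elsewhere. The real and imaginary parts of $Y$ each satisfy (b)
with $m=nd$ and $s=Cnp$. The operator norm is a $1$-Lipschitz function of the
entries. Hence (c) gives $\norm{Y}\le C\sqrt{np}$ with conditional probability
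at least $1-2n^{-10}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
The matrix $\sum_jS_j=\sum_{j,k}E_{jk}$ is Hermitian, so $\sk G=\sk S$. Also
$\norm{G}_{(4)}\le2\norm{S}_{(4)}$. Condition on any $A$ for which $\Omega$
holds. Then $S_j$ has the law of $\eps\sqrt{D_j/(np)}\,W_{12}$, and
\eqref{eq:deg} gives
\begin{align*}
\E\norm{\sk S}_{(2)}^2\le(1+C\delta)\kappa\eps^2,\qquad
\E\norm{S}_{(4)}^4\le C\eps^4 .
\end{align*}
The map $(W_{jk})_{j<k}\mapsto S$ is real-linear, and by the Cauchy--Schwarz
inequality,
\begin{align*}
\sum_j\fnorm{S_j}^2\le\frac{\eps^2}{np}\sum_jD_j\sum_{k\ne j}\fnorm{W_{jk}}^2
\le C\eps^2\sum_{j<k}\fnorm{W_{jk}}^2 .
\end{align*}
Therefore $\norm{\sk S}_{(2)}$ and $\norm{S}_{(4)}$ are Lipschitz functions of
the underlying standard real Gaussian variables, with constants $C\eps n^{-1/2}$
and $C\eps n^{-1/4}$ respectively. Bound their means by Jensen's inequality and
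apply (c) to each.
\end{proof}

\subsection{Proof of Theorem \ref{thm:threshold}}

\begin{proof}
Choose $\beta\in(0,1)$ so small that
$(1+\gamma)\big((1-\beta)^2-\beta\log(1/\beta)\big)\ge1+\gamma/2$, and let $n$
be large. Fix $j$, and take $B,a,w$ as in the proof of
Proposition~\ref{prop:perron}. Since $\delta\to0$, \eqref{eq:t} still holds on
$\Omega$, and it gives $\norm{w-\one/\sqrt n}^2\le C\delta$. So on $\Omega$ the
set $K=\{k:w_k\ge1/(2\sqrt n)\}$, which depends only on $B$, has at least
$(1-\beta)n$ elements. Put $N=\sum_{k\in K}a_k$. For every $B$ with
$|K|\ge(1-\beta)n$,
\begin{align*}
\p(N\le\beta np\mid B)\le\beta^{-\beta np}\,\E[\beta^N\mid B]
\le\beta^{-\beta np}e^{-(1-\beta)^2np}\le n^{-1-\gamma/2}.
\end{align*}
Since $a^\T w\ge N/(2\sqrt n)$, a union bound and \eqref{eq:t} show that
$t_*\ge\beta/4$ with probability tending to one.

Assume this, together with the conclusions of Proposition~\ref{prop:expand} and
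Lemma~\ref{lem:gauss}, and allow $C$ to depend on $\gamma$. Then
\eqref{eq:final} holds, and its last term is at most $C\eps(\eps+\delta)$.
Moreover $|t_j^{-1}-1|\le C\min\{1,|t_j-1|\}$, so
\begin{align*}
\frac1n\sum_j|t_j^{-1}-1|^4\le C\norm{v-\one/\sqrt n}^2\le C\delta^2 .
\end{align*}
By the triangle and Cauchy--Schwarz inequalities,
\begin{align*}
\norm{(t_j^{-1}\sk G_j)_j}_{(2)}\le\norm{\sk G}_{(2)}
+C\sqrt\delta\,\norm{G}_{(4)}\le(1+o(1))\sqrt\kappa\,\eps .
\end{align*}
Substituting into \eqref{eq:final} completes the proof.
\end{proof}

\end{document}
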